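# Long-Range Order Induced by Random Local Fields in Two-Dimensional O(n) Models: Ordering Temperature and Exact Effective Anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the classical $O(n)$ model on the square lattice, $n\ge2$, in a random local field of strength $\varepsilon$ confined to a hyperplane of the spin space. This includes the Heisenberg model with coplanar fields. We prove that for small $\varepsilon$ long-range order normal to the hyperplane exists at all temperatures $T\le c/\ln^2(1/\varepsilon)$. Earlier rigorous results require $T\lesssim\varepsilon^2$, up to a logarithmic factor. In the same temperature range we find the magnetization in a uniform in-plane field, and with it the exact leading value of the effective anisotropy constant.

## 1. Introduction

Minchau and Pelcovits [1] predicted that collinear random fields order the two-dimensional $X$-$Y$ model perpendicularly to the field axis. Wehr et al. [2] extended this random field induced order to the Heisenberg model. Berzin, Morosov and Sigov [3] attributed it to an effective anisotropy, which they estimated by self-consistent perturbation theory.

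Crawford [4] stated a theorem on such order for all $n$, with fields filling a hyperplane, and sketched the argument for $n=2$. Crawford and Ruszel [5] gave the full proof for the two-dimensional $X$-$Y$ model. These works need temperatures of order $\varepsilon^2$, up to a logarithm, and Ref. [4] leaves the true ordering temperature open. If the field really acts as a weak easy-axis anisotropy, the renormalization group [6] suggests the much higher value $T_c\sim1/\ln(1/\varepsilon)$ for $n\ge3$.

In the present paper we prove order for $T\le c/\ln^2(1/\varepsilon)$ and every $n\ge2$. The difficulty is that thermal energy then far exceeds anisotropy energy, and the disorder destroys reflection positivity. We use convexity of the conditional $X$-$Y$ models contained in the $O(n)$ model to show that typical configurations are regular on all scales. Their large-scale part is then shown to minimize an anisotropic energy.

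Several tools are borrowed. The change of variables that absorbs the field is modeled on Refs. [4, 5]. Conditional $X$-$Y$ models go back to Patrascioiu and Seiler [7]. Garban and de Montgolfier [8] combined them with harmonic-map estimates for a model without disorder. We also use the embedded Ising clusters of Refs. [9, 10], and our induction on scales imitates the regularity theory of Schoen and Uhlenbeck [11].

## 2. Energy of the spin system and the main result

Unit spins $\sigma_x\in\mathbb R^n$ occupy a square $\Lambda\subset\mathbb Z^2$ with free boundary conditions. Their energy is

$$H(\sigma)=\frac12\sum_{\langle xy\rangle}|\sigma_x-\sigma_y|^2-\sum_x(h_x+b)\cdot\sigma_x .\tag{1}$$

The random field is $h_x=\varepsilon\zeta_x$. The vectors $\zeta_x$ are independent and identically distributed, with zero mean and Gaussian tails. They lie in the hyperplane $\mathbb R^{n-1}=e_n^\perp$, where their covariance $\Gamma$ is nondegenerate. The law of $\zeta$ is fixed. It may have an atom at zero, which describes defects of a given concentration.

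Put $\beta=1/T$ and

$$\lambda=\ln\frac1\varepsilon,\qquad \xi=\frac1{\varepsilon\sqrt\lambda},\qquad \mathbf K=\frac{\varepsilon^2\lambda}{2\pi}\,\Gamma .\tag{2}$$

The uniform field is $b=\mathbf Ku_*$, where $u_*\in\mathbb R^{n-1}$ is fixed and $|u_*|<1$. The case $b=0$ is included. Let

$$m_\pm=(u_*,\pm\rho_*),\qquad\rho_*=(1-|u_*|^2)^{1/2}.$$

We write $\langle\cdot\rangle$ for the thermal average and $\mathbb E$ for the average over the fields.

**Theorem.** *For every $\vartheta>0$ there are $c_0,\varepsilon_0>0$, depending only on $\vartheta$, $n$, $u_*$ and the law of $\zeta$, such that for $0<\varepsilon\le\varepsilon_0$ and $0<T\le c_0/\lambda^2$,*

$$\limsup_{|\Lambda|\to\infty}\ \mathbb E\Big\langle\min_\pm\frac1{|\Lambda|}\sum_{x\in\Lambda}|\sigma_x-m_\pm|\Big\rangle\le\vartheta .\tag{3}$$

Thus the whole sample chooses one of the two minima of the energy density $\frac12u\cdot\mathbf Ku-b\cdot u$, where $u$ is the in-plane part of the spin. Sections 3–6 contain the proof.

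## 3. Local estimates

### 3.1. Scales and norms

Constants $C,c$ depend only on $n$, $u_*$ and the law of $\zeta$. We fix a small $\eta>0$, chosen in terms of these constants. A large integer $N$ is fixed in Section 5, and constants $C_N$ may depend on all choices made up to that point. The numbers $c_0,\varepsilon_0$ are chosen last.

Lattice distances are measured in the maximum norm. The box $B=B(x,s)$ has center $x$ and radius $s$, and $2B=B(x,2s)$. The lengths $s,\ell$ are powers of two. On a bond $xy$ we write $\nabla v=v_y-v_x$ and $\bar v=(v_x+v_y)/2$.

For a function $v$ on $B$ and $1\le r\le s$, define

$$V(v,B)=\frac1{|B|}\sum_B|v|^2,\qquad \|v\|^2=\sum_B|\nabla v|^2+V(v,B),$$

$$D_r(v,B)=r^{-4}\sum_{x,y\in B,\ |x-y|\le r}|v_x-v_y|^2 .$$

Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$, and let $\operatorname{Var}(v,B)$ be $V$ of $v$ minus its mean.

The quantity $D_r$ is the exchange energy seen with resolution $r$. Averaging over cells of side $r$ and using the Poincaré inequality gives $\operatorname{Var}\le CD_r$, and $D_{r'}\le CD_r$ for $r'\ge r$. It also gives a splitting

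$$v=v^\flat+v^\sharp,\qquad\|v^\flat\|^2+r^{-2}\sum|v^\sharp|^2\le C(D_r+V),\qquad\max|v^\flat|\le\max|v|,\tag{4}$$

with $v^\sharp=0$ if $r=1$.

Choose $\ell_*$ with $\eta^5\xi/2<\ell_*\le\eta^5\xi$. Put $\delta_0=(T\lambda^2)^{1/4}$, and take $c_0$ so small that $\delta_0\le\eta^2$. For $\ell\le\ell_*$ and $s\le8\ell$ define

$$d(s)=\eta\Big[\frac{\delta_0}{\sqrt\lambda}+\Big(\frac s\ell\Big)^{3/4}\Big],\qquad\delta(s)=\sqrt\eta\Big[\delta_0+\Big(\frac s\ell\Big)^{3/4}\Big],\qquad r(s)=\min\Big\{s,\Big\lceil\frac{\eta^2\sqrt T}\varepsilon\Big\rceil\Big\}.$$

These definitions imply

$$d\le\sqrt\eta\,\delta,\quad\delta\le C\sqrt\eta,\quad\frac s\xi\le C\eta^4d,\quad\lambda T\frac{s^2}{r(s)^2}\le C\eta^2d^2,\quad\eta^2\beta d^2\ge Z:=\frac{\eta^4\lambda}{\delta_0^2}.\tag{5}$$

We call $\sigma$ **$\ell$-regular** in a region if every box $B$ of radius $s\le\ell$ in that region satisfies

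$$D_{r(s)}(\sigma,B)\le d(s)^2,\qquad\operatorname{osc}_B\sigma\le\delta(s).\tag{6}$$

Fix an $\varepsilon$-net of at most $C\varepsilon^{1-n}$ points on the sphere. For a net vector $e$ and a box $B$ of radius $s\le8\ell$, let $\mathcal G=\mathcal G(B,e)$ be the event

$$\max_{2B}|\sigma-e|\le C_0\delta,\qquad V(\sigma-e,2B)+D_{r(s)}(\sigma,2B)\le C_0d^2 .$$

Let $\mathcal G'$ be the same event with a sufficiently large constant $C_1$ in place of $C_0$.

Suppose that $2B$ lies in a region of $\ell$-regularity. Take $e$ within $\varepsilon$ of the spin in $2B$ that is nearest to the mean over $2B$. Then $\mathcal G$ holds for a suitable absolute $C_0$, and

$$V(\sigma-e,2B)\le4\operatorname{Var}(\sigma,2B)+2\varepsilon^2 .$$

We call this $e$ the *reference vector* of $B$.

### 3.2. Typical fields

We use finite-range kernels in the manner of Ref. [12]. Write the eigenvalues of $-\Delta$ as $\mu=8\sin^2t$. Define $k_s$ and $G_s$ by their Fourier transforms

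$$\hat k_s=\Big(\frac{\sin st}{s\sin t}\Big)^4,\qquad\hat G_s=\frac{1-\hat k_s}\mu .$$

Both are polynomials in $\mu$, so the kernels have range less than $2s$. We have $k_1*v=v$ and $-\Delta G_s*v=v-k_s*v$. The bounds $0\le\hat k_s\le\min\{1,C(s^2\mu)^{-2}\}$ and $1-\hat k_s\le Cs^2\mu$ give

$$|k_s|\le Cs^{-2},\qquad|\nabla k_s|\le Cs^{-3},\qquad\sum|\nabla G_s|^2\le C\ln2s .$$

Let $s_*$ be the power of two nearest to $\xi$. Put $g=G_{s_*}*h$ and $h^\circ=k_{s_*}*h$, so that $h=-\Delta g+h^\circ$. The field is called **typical at $z$** if the following hold in $\Lambda_z=B(z,2N\xi)$.

- **(F1)** $\|h\|_*\le Cs/\xi$ in every box of radius $s\le\xi$.
- **(F2)** $\max|g|+\sum|h^\circ|\le1/N$.
- **(F3)** $\big|\sum_\Pi\nabla g\otimes\nabla g-|\Pi|\mathbf K\big|\le1/N$ for every rectangle $\Pi$. The sum includes both bond directions.

For fixed $N$, the probability of these conditions tends to one as $\varepsilon\to0$. We verify them in turn.

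The map $\zeta\mapsto h$, with the norm $\|\cdot\|_*$ on the image, has operator norm at most $C\varepsilon s$ and Hilbert–Schmidt norm at most $C\varepsilon s\sqrt\lambda$. The tail bound for quadratic forms [13] gives $\|h\|_*\le C\varepsilon s(\sqrt\lambda+\sqrt t)$ outside an event of probability $\exp(-t)$. Taking $t=4\lambda$ and summing over the boxes proves (F1).

The process $\sqrt\lambda\,g$ is sub-Gaussian with bounded variance, and its increments have variance at most $C|x-y|/\xi$. Chaining gives $\mathbb E\max|g|\le C_N/\sqrt\lambda$. Also $\mathbb E|h^\circ|\le C\varepsilon/\xi$. This proves (F2).

The mean of the sum in (F3), per site, is

$$\varepsilon^2\Gamma\int\frac{d^2q}{(2\pi)^2}\frac{(1-\hat k_{s_*})^2}\mu=\varepsilon^2\Gamma\Big[\frac{\ln s_*}{2\pi}+O(1)\Big]=\mathbf K\,[1+o(1)].\tag{7}$$

Each entry of the sum is a quadratic form in $\zeta$ with operator norm at most $C/\lambda$ and trace norm at most $C_N$. Its variance is therefore at most $C_N/\lambda$. The sum is monotone in $\Pi$ as a matrix, so it suffices to check a fixed finite family of rectangles.

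### 3.3. Conditional convexity

The spin current is $j_{xy}=\sigma_x\wedge\sigma_y$. We pair it with antisymmetric matrices by $A\cdot(v\wedge w)=(Av)\cdot w$.

Given $e$, choose an orthonormal basis in which every component of $e$ equals $n^{-1/2}$. In each coordinate plane let $\rho,\theta$ be polar coordinates of the projected spin, with $\theta=0$ at $\sigma=e$. The corresponding component of $j$ is $\rho_x\rho_y\sin\nabla\theta$, and on $\mathcal G'$ we have $\rho^2=2/n+O(\delta)$.

Let $\Theta(\sigma)$ be the antisymmetric tensor with components $2\theta/n$. It gives bi-Lipschitz coordinates near $e$. The smooth function

$$\Psi(\sigma)=\big(\Theta(\sigma)-e\wedge\sigma,\ e\cdot\sigma-1\big)$$

is $O(|\sigma-e|^2)$.

Let $\mathsf P_0$ be the Gibbs measure with $h+b$ set to zero in $2B$, conditioned on arbitrary spins outside $2B$.

**Lemma 1.** *Fix a coordinate plane, and let $\Phi=\sum_B\varphi_{xy}(\nabla\theta)$. Suppose that the functions $\varphi_{xy}$ are odd and satisfy $|\varphi'_{xy}(t)|\le f_{xy}$ for $|t|\le C\delta$. They may depend on $\rho$, but the bounds $f_{xy}$ do not. Then*

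$$\int_{\mathcal G}\exp\big\{\beta[\Phi-CV(\sigma-e,2B)]\big\}\,d\mathsf P_0\le\exp\Big(C\beta\sum f_{xy}^2\Big)\,\mathsf P_0(\mathcal G').\tag{8}$$

*Proof.* Condition on $\rho$, on the spin components outside the plane, and on the boundary spins of $2B$. The remaining angles have energy $E(\theta)=\sum J_{xy}(1-\cos\nabla\theta)$, with $c\le J_{xy}\le1$.

Take a cutoff $0\le\psi\le1$ that equals one on $B$, vanishes on the boundary of $2B$, and has $|\nabla\psi|\le C/s$. Put $\chi=\psi^2/2$. For two configurations $\theta,\theta'\in\mathcal G$ set

$$w=\theta+\theta',\qquad\theta_1=\theta-\chi w,\qquad\theta_2=\theta'-\chi w .$$

The new configurations have the same boundary values. They lie in $\mathcal G'$, because $D_r(\chi w)\le C[D_r(w)+V(w)]$.

On a bond write $\nabla\theta=q+p$ and $\nabla\theta'=q-p$. The sum of the two bond energies is $2J_{xy}(1-\cos p\cos q)$. The transformation preserves $p$ and replaces $q=\nabla w/2$ by

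$$q'=(1-2\bar\chi)q-\bar w\,\bar\psi\,\nabla\psi .$$

Since $\bar\psi^2\le2\bar\chi\le1$, the Cauchy–Schwarz inequality gives $q'^2\le q^2+\bar w^2|\nabla\psi|^2$. On $B$ we have $q'=0$. All angles are small, so

$$E(\theta_1)+E(\theta_2)\le E(\theta)+E(\theta')-c\sum_B|\nabla w|^2+C[V(\theta,2B)+V(\theta',2B)].$$

Oddness of $\varphi_{xy}$ gives

$$\Phi(\theta)+\Phi(\theta')\le\sum_Bf_{xy}|\nabla w|\le c\sum_B|\nabla w|^2+C\sum f_{xy}^2 .$$

Define

$$F_1=1_{\mathcal G}\exp\{\beta[\Phi-CV-E]\},\qquad F_2=1_{\mathcal G'}\exp\Big\{\beta\Big[C\sum f_{xy}^2-E\Big]\Big\}.$$

We have shown that $F_1(\theta)F_1(\theta')\le F_2(\theta_1)F_2(\theta_2)$.

Now use a four-function form of the Prékopa–Leindler inequality (cf. Ref. [14]). If nonnegative functions satisfy

$$f_1(y)f_2(y')\le f_3\big((1-\chi)y+\chi y'\big)\,f_4\big(\chi y+(1-\chi)y'\big),$$

then $\int f_1\int f_2\le\int f_3\int f_4$. In one dimension, transport the normalized $f_1$ monotonically to the normalized $f_2$. If the transport map has derivative $t$, the Jacobians of the two substitutions satisfy $(1-\chi+\chi t)(\chi+(1-\chi)t)\ge t$, and Cauchy–Schwarz gives the claim. Integrating one coordinate at a time allows a different $\chi$ in each coordinate.

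Applying this with $y=\theta$ and $y'=-\theta'$ yields $\int F_1\le\int F_2$. Averaging over the conditioned variables gives (8). ∎

### 3.4. Tests

For a function $v$ on $2B$ put

$$X(v)=\sup\Big\{\Big|\sum_{2B}w_x\,h_x\otimes v_x\Big|:\ \|w\|\le1,\ \max|w|\le1\Big\},$$

where $w$ is scalar. Let $A$ be a field of antisymmetric matrices on the bonds of $B$. Let $R$ be a field of rotations, equal to the identity outside $\Lambda_z$. Both may depend on $h$ within distance $4\xi$ of $\Lambda_z$, but not on $\sigma$.

A **test** is one of the following inequalities:

$$\Big|\sum A\cdot j\Big|+\Big|\sum A\cdot\nabla\Theta\Big|\le Cd\,\|A\|_2,\tag{T1}$$

$$\Big|\sum A\cdot(j-\nabla\Theta)\Big|\le C\delta d\,\|A\|_2,\tag{T2}$$

$$D_r(\sigma,B)\le C\big[V(\sigma-e,2B)+\lambda T(s/r)^2+\eta^2d^2\big],\tag{T3}$$

$$X(\sigma-e)\le\delta d,\qquad X(\Psi(\sigma))\le\delta^2d,\tag{T4}$$

$$H(R\sigma)\ge H(\sigma)-TZ .\tag{T5}$$

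Here $2B\subset\Lambda_z$. Tests (T1)–(T4) count as failed only if $\sigma\in\mathcal G(B,e)$. Note that $TZ=\eta^4\delta_0^2/\lambda\le\eta^2d^2$.

**Lemma 2.** *Take $M$ points $z$ at mutual distances at least $10N\xi$, and one test near each. The joint probability, over fields and spins, that the field is typical at all these points and all $M$ tests fail is at most $\exp(-MZ/8)$.*

*Proof.* For (T5), the substitution $\sigma\mapsto R\sigma$ preserves the a priori measure. The failure probability is thus at most $\exp(-Z)$, conditionally on $h$ and on the spins outside $\Lambda_z$.

For each of (T1)–(T4) we first show that

$$\mathbb E_{2B}\big[1_{\rm F1}\,\mathsf P_0(\text{failure})\big]\le\exp(-\eta^2\beta d^2)\,\mathsf P_0(\mathcal G').\tag{9}$$

Here $\mathbb E_{2B}$ averages over the fields in $2B$, and $1_{\rm F1}$ imposes (F1) in that box.

For (T1) and (T2), treat each coordinate plane separately. Apply Lemma 1 to multiples of

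$$t,\qquad\rho_x\rho_y\sin t,\qquad\rho_x\rho_y\sin t-2t/n,$$

weighted by the relevant entry of $A$ and normalized so that $\sum f_{xy}^2=d^2$. The last function has derivative $O(\delta)$. Markov's inequality gives (9).

For (T3), write $D_r(\theta,B)=|\mathsf L\nabla\theta|^2$. The operator $\mathsf L$ can be chosen with

$$\|\mathsf L\|\le C,\qquad\operatorname{tr}\mathsf L^{\mathsf T}\mathsf L\le C\lambda(s/r)^2,$$

because effective resistances in $B$ are at most $C\lambda$. Apply (8) to $\Phi=\sqrt{cT}\,\mathsf z\cdot\mathsf L\nabla\theta$ and average over a standard Gaussian vector $\mathsf z$. For small $c$ this gives

$$\int_{\mathcal G}\exp\{\beta[cD_r(\theta,B)/2-CV]\}\,d\mathsf P_0\le\exp[C\lambda(s/r)^2]\,\mathsf P_0(\mathcal G'),$$

and (9) follows again.

For (T4), fix $\sigma\in\mathcal G'$ and let $v=\sigma-e$ or $v=\Psi(\sigma)/\delta$. Split $v$ as in (4) with $r=r(s)$. By (5) and the definition of $r(s)$,

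$$\|v^\flat\|\le Cd,\qquad\varepsilon\sqrt\lambda\,\|v^\sharp\|_2\le C\eta^4d^2,\qquad\varepsilon^2\|v^\sharp\|_2^2\le C\eta^4Td^2 .\tag{10}$$

Under (F1) we have $X(v^\flat)\le C\|h\|_*(d+\delta)\le C\eta^4\delta d$. Further,

$$\mathbb EX(v^\sharp)\le C\varepsilon\sqrt\lambda\,\|v^\sharp\|_2\le C\eta^4d^2 .$$

As a function of $h_x$, the quantity $X(v^\sharp)$ has Lipschitz constant $|v_x^\sharp|$. Its martingale decomposition therefore makes it sub-Gaussian, with variance parameter $C\eta^4Td^2$. It exceeds its mean by $d^2$ with probability at most $\exp(-c\beta d^2/\eta^4)$. This proves (9) for (T4).

The same splitting, together with $|b|s^2\le C(s/\xi)^2$, gives for every $\sigma\in\mathcal G'$

$$\mathbb E_{2B}\Big[1_{\rm F1}\exp\Big(\pm4\beta\sum_{2B}(h+b)\cdot(\sigma-e)\Big)\Big]\le\exp(C\eta^4\beta d^2).\tag{11}$$

We now restore the field. Consider tests of types (T1)–(T4) in boxes $B_i$, and let $\mathcal F$ be the event that they all fail. Remove the field from all boxes $2B_i$, and let $\mathsf P'$ be the resulting Gibbs measure conditioned on $\bigcap\mathcal G'_i$. Put

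$$H_1(\sigma)=\sum_i\sum_{2B_i}(h+b)\cdot(\sigma-e_i).$$

Since $\mathcal F\subset\bigcap\mathcal G_i'$, Jensen's inequality gives

$$\langle1_{\mathcal F}\rangle\le\frac{\int1_{\mathcal F}\exp(\beta H_1)\,d\mathsf P'}{\int\exp(\beta H_1)\,d\mathsf P'}\le\iint1_{\mathcal F}(\sigma)\exp\{\beta[H_1(\sigma)-H_1(\sigma')]\}\,d\mathsf P'(\sigma)\,d\mathsf P'(\sigma').$$

The measure $\mathsf P'$ does not depend on the fields in these boxes, and it factorizes over them given the outside spins. Average over those fields with (F1) imposed, and use Cauchy–Schwarz, (9) and (11). The result is at most

$$\prod_i\exp\big[(-\eta^2/2+C\eta^4)\beta d_i^2\big]\le\prod_i\exp(-Z/4).$$

Finally, either at least half of the $M$ tests are of type (T5), or at least half are of the other types. ∎

Below, *passing the tests* means passing those instances that occur in the proofs of Lemmas 3–5, for all positions, scales and net vectors. Near one point $z$ there are at most $\varepsilon^{-C_N}$ of them.

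## 4. Regularity of the spin configuration

We need an exact formula for the effect of rotations. On a bond put $A=\frac12(R_x^{\mathsf T}R_y-R_y^{\mathsf T}R_x)$. Then

$$H(R\sigma)-H(\sigma)=\sum A\cdot j+\frac12\sum(\nabla R\,\sigma_x)\cdot(\nabla R\,\sigma_y)-\sum(h+b)\cdot(R-1)\sigma .\tag{12}$$

**Lemma 3.** *Let the field be typical at $z$, and let $\sigma$ pass the tests. Suppose that in $B(x,100\ell)\subset\Lambda_z$ the configuration is $\ell$-regular and has oscillation at most $5\eta^2$. Then every box $B(x,s)$ with $s\le2\ell$ satisfies (6) with $2\ell$ in place of $\ell$.*

*Proof.* Doubling $\ell$ reduces $d$ and $\delta$ by less than a factor of two. It therefore suffices to prove (6) with $d/2$ and $\delta/2$. Let $\gamma$ be the power of two nearest to $\eta^{1/10}$.

*Step 1: variance.* We claim that every box $B=B(y,s)$ with $s\le4\ell$ and $|y-x|\le2\ell$ satisfies

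$$\operatorname{Var}(\sigma,B)^{1/2}\le C\gamma^{1/4}d(s).\tag{13}$$

For $s>\gamma\ell$ this follows from the assumed oscillation. Otherwise put $s_+=s/\gamma$ and $s_-=\max\{1,\gamma s\}$, and write

$$\sigma=(\sigma-k_{s_-}*\sigma)+(k_{s_-}-k_{s_+})*\sigma+k_{s_+}*\sigma .$$

The first term vanishes if $s_-=1$. Otherwise its root mean square on $B$ is at most $C\gamma D_{2s_-}(\sigma,2B)^{1/2}$. By (T3) and (5), this is at most $C\gamma d(s)$.

The third term has oscillation at most $C\gamma d(s_+)$ on $B$, by the bound on $\nabla k_{s_+}$.

For the second term, work in $B(y,4s_+)$ with its reference vector $e$. Until the end of this step, $d$ and $\delta$ refer to that box. At each site of $B$, the second term equals $-C\gamma^{-4}\sum(\Delta\varphi)\sigma$. Here $\varphi$ is a translate of $G_{s_+}-G_{s_-}$, divided by $C\gamma^{-4}$ so that

$$\max|\varphi|,\quad\|\varphi\|,\quad s_+^2\max|\Delta\varphi|\ \le1 .$$

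Let $\Omega$ be a basis antisymmetric matrix. Apply (T5) and (12) to $R=\exp(\pm\kappa\varphi\Omega)$ with $\kappa=\eta d$. By (F1) and (T4), the field term is at most

$$C\kappa\big(\|h\|_*+X(\sigma-e)+|b|s_+^2\big)\le C\kappa\sqrt\eta\,d .$$

The exchange terms equal $\pm\kappa\sum\nabla\varphi\,\Omega\cdot j+O(\kappa^2)$. Hence

$$\Big|\sum\nabla\varphi\,\Omega\cdot j\Big|\le C\sqrt\eta\,d .$$

By (T2), the same bound holds with $\nabla\Theta$ in place of $j$. Sum by parts and use $\sum|\Delta\varphi||\Psi|\le Cd^2$. This controls the components of $\sum(\Delta\varphi)\sigma$ both perpendicular and parallel to $e$, and gives $|\sum(\Delta\varphi)\sigma|\le C\sqrt\eta\,d$.

Since $\gamma^{-4}\sqrt\eta\le C\gamma$, all three terms contribute at most $C\gamma d(s_+)\le C\gamma^{1/4}d(s)$. This proves (13).

*Step 2: energy.* Insert (13) for $2B$ into (T3), and use (5) and $\varepsilon\le\eta d$. For $B=B(x,s)$ we obtain

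$$D_{r(s)}(\sigma,B)\le C(\gamma^{1/2}+\eta^2)d^2\le d^2/4 .$$

*Step 3: oscillation.* Let $s_0\le s$ be the largest power of two with $(s_0/\ell)^{3/4}\le\delta_0/\sqrt\lambda$. If there is none, put $s_0=1$.

For $y\in B(x,s)$, apply (T1) in $B(y,4s_0)$ with $A=\nabla G_{s_0}(\cdot-y)\,\Omega$. This gives

$$|\Theta(\sigma_y)-(k_{s_0}*\Theta)(y)|\le C\eta\delta_0 .$$

Indeed, the left side vanishes if $s_0=1$, and otherwise $\sqrt\lambda\,d(s_0)\le2\eta\delta_0$. Also $|(k_{s_0}*\Theta)(y)|\le Cd(s_0)$. Thus $\sigma_y$ is within $C\eta\delta_0+Cd(s_0)$ of the mean spin in $B(y,s_0)$.

The means in $B(y,s')$ and $B(y,2s')$ differ by at most $Cd(s')$. For $s_0<s'\le s$ we have $d(s')\le2\eta(s'/\ell)^{3/4}$, so these differences form a geometric series. Comparing finally with the mean in $B(x,2s)$, we find

$$\operatorname{osc}_{B(x,s)}\sigma\le C\eta\big[\delta_0+(s/\ell)^{3/4}\big]\le\delta(s)/2 .\qquad∎$$

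## 5. Effective anisotropy

The origin of the anisotropy is the one proposed in Ref. [3]. Around a slowly varying direction $m$, the field produces a distortion $P_mg$, where $P_m$ projects orthogonally to $m$. The distortion gains field energy $|P_m\nabla g|^2$ and costs exchange energy $\frac12|P_m\nabla g|^2$. By (7), the net result is $\frac12m\cdot\mathbf Km$ plus a constant.

We now justify this for thermal configurations. Let $\mathcal S(x,\ell)$ be the set of points of the grid of spacing $\lfloor\ell/N\rfloor$ in $B(x,N\ell)$.

**Lemma 4.** *For every $\omega>0$ there is an integer $N\ge100$ with the following property. Suppose that $\varepsilon,\delta_0\le1/N$ and $2^N\le\ell\le\ell_*$. Let the field be typical at $z$, and let $\sigma$ pass the tests. Suppose that $\sigma$ is $\ell$-regular in $B(x,N\ell)\subset\Lambda_z$ and that $\sigma\cdot e_n\ge0$ on $\mathcal S(x,\ell)$. Then*

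$$\operatorname{osc}_{B(x,100\ell)}\sigma\le\omega .$$

*If $\ell=\ell_*$, then moreover $|\sigma-m_+|\le\omega$ in this box.*

*Proof.* Suppose there are counterexamples with $N\to\infty$. Center them at $x$ and rescale lengths by $\ell$.

By (6), a subsequence converges locally uniformly to a continuous map $m=(u,\rho)$ from the plane to the hemisphere $\rho\ge0$. Test (T3) with $s=\ell$ and $r=\tau\ell$ bounds the difference quotients of $m$ in $L^2_{\rm loc}$, uniformly in dyadic $\tau$. Hence $m\in H^1_{\rm loc}$.

We may assume that $\ell^2\mathbf K\to\mathbf K_\infty$. This limit is positive definite if $\ell=\ell_*$ along the sequence. By (F2) and (F3), in rescaled variables $\nabla g$ tends weakly to zero in $L^2_{\rm loc}$, while $\nabla g\otimes\nabla g$ tends to $\mathbf K_\infty$ as a measure.

We shall prove that $m$ minimizes

$$\mathcal E(m)=\frac12\int\big[|\nabla m|^2+(u-u_*)\cdot\mathbf K_\infty(u-u_*)\big]\tag{14}$$

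under compactly supported rotations, and then classify such minimizers.

*Step 1: the trial rotation.* Fix a countable family of smooth rotation fields $Q$, each equal to the identity outside a compact set. Choose it $C^1$-dense among such fields on every disk. At stage $N$ the tests involve only the first $N$ fields and dyadic numbers $\tau\ge2^{-N}$.

Fix $Q$ and a small $\tau$. Cover the support of $Q-1$ by a smooth partition of unity $\chi_i$, with $|\nabla\chi_i|\le C/(\tau\ell)$. It is subordinate to $O(\tau^{-2})$ boxes $B_i$ of radius $\tau\ell$ with bounded overlap. Let $e_i$ be their reference vectors. Far enough along the sequence, in each box,

$$d,\ \delta,\ |m-e_i|=O(\tau^{3/4}),\qquad\|\nabla g\|_2=O(\tau).\tag{15}$$

Constants in $O(\cdot)$ may depend on $Q$ but not on $\tau$.

Let $[w,e]$ denote the antisymmetric map $v\mapsto(e\cdot v)w-(w\cdot v)e$, so that $[w,e]e=P_ew$. Define

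$$W_i=\chi_i(Q-1),\qquad Y=\sum_i[W_i^{\mathsf T}g,e_i],\qquad R=Q\exp Y .$$

This rotation turns the slow direction and also readjusts the distortion. It depends on $\sigma$ only through the net vectors $e_i$, so it belongs to our list of tests.

Let $a$ be the antisymmetric part of $Q_x^{\mathsf T}\nabla Q$, and put $q_i=\bar W_i^{\mathsf T}\nabla g$. Since $\max|g|\to0$, the matrix in (12) satisfies

$$\Big\|A-a-\sum_i[q_i,e_i]\Big\|_2\to0 .$$

By (T1), applied box by box, this remainder contributes $o(1)$ to $\sum A\cdot j$. Below, $\approx$ means equality up to $o(1)+O(\tau^{1/4})$.

*Step 2: the terms linear in the current.* In $\sum\bar\chi_i\,a\cdot j$, test (T2) replaces $j$ by $\nabla\Theta$ with error $O(\tau^{5/2})$. Summation by parts then replaces $\Theta$ by $e_i\wedge\sigma$, with error of the same order. Passing to the limit and summing over the boxes gives

$$\sum a\cdot j\approx\int(am)\cdot\nabla m,\tag{16}$$

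where $a=Q^{\mathsf T}\nabla Q$ in the integral.

For the other part, (T2) and (15) give

$$\sum[q_i,e_i]\cdot j=\sum q_i\cdot\nabla\sigma+\sum q_i\cdot\nabla\Psi'+O(\tau^{5/2}),$$

where $\Psi'$ is a bounded linear function of $\Psi$. Since $-\Delta g=h-h^\circ$,

$$\sum q_i\cdot\nabla\Psi'=\sum(h-h^\circ)\cdot W_i\Psi'-\sum\nabla g\cdot(\nabla W_i)\bar\Psi' .$$

The first sum is $O(\tau^{9/4})+o(1)$ by (T4) and (F2). The second is $O(\tau^{5/2})$ by (15). Summing over the boxes, we obtain

$$\sum_i\sum[q_i,e_i]\cdot j\approx\sum\nabla g\cdot(\bar Q-1)\nabla\sigma\approx\sum h\cdot(Q-1)\sigma .\tag{17}$$

The last step is another summation by parts. Its extra term $\sum\nabla g\cdot(\nabla Q)\bar\sigma$ tends to zero, because $\nabla g$ converges weakly to zero and $\sigma$ converges uniformly.

*Step 3: the quadratic and field terms.* The same weak convergence removes the cross term in the second sum of (12). Thus

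$$\frac12\sum(\nabla R\,\sigma_x)\cdot(\nabla R\,\sigma_y)\approx\frac12\int|am|^2+\frac12\sum|P_m(Q^{\mathsf T}-1)\nabla g|^2 .\tag{18}$$

Write $R-1=(Q-1)+U$ with $U=Q(\exp Y-1)$. The field term $-\sum h\cdot(Q-1)\sigma$ cancels against (17).

We have $\max|U|\to0$ and $\|\chi_iU\|=O(\tau)$. By (T4), therefore,

$$\sum\chi_i\,h\cdot U(\sigma-e_i)=O(\tau^{5/2}).$$

So in $\sum h\cdot U\sigma$ we may replace $\sigma$ by the smooth function $\sum_i\chi_ie_i$. Now insert $h=-\Delta g+h^\circ$ and sum by parts. Only the term in which $g$ is differentiated inside $U$ survives:

$$\sum h\cdot U\sigma\approx\sum Q^{\mathsf T}\nabla g\cdot P_m(Q^{\mathsf T}-1)\nabla g .\tag{19}$$

For any vector $y$ and $y'=Q^{\mathsf T}y$,

$$\tfrac12|P_m(y'-y)|^2-y'\cdot P_m(y'-y)=\tfrac12\big[(Qm\cdot y)^2-(m\cdot y)^2\big].\tag{20}$$

Combine (16)–(20) with the convergence of $\nabla g\otimes\nabla g$. The uniform field contributes $-\int\mathbf K_\infty u_*\cdot(Qm-m)$. Altogether,

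$$H(R\sigma)-H(\sigma)\approx\mathcal E(Qm)-\mathcal E(m),$$

where the difference of energies is integrated over the support of $Q-1$.

Use (T5), let $N\to\infty$, and then let $\tau\to0$. This gives $\mathcal E(Qm)\ge\mathcal E(m)$. By mollification and projection onto $SO(n)$, the inequality extends to all continuous $Q\in H^1_{\rm loc}$ that equal the identity outside a compact set.

*Step 4: minimizers in the hemisphere.* Let $0\le\alpha\le1/4$ be a Lipschitz function with compact support. Put $w=u-u_*$ and consider the unit vector

$$v=\big(u_*+w\cos^2\alpha,\ \ \rho\cos\alpha,\ \ \rho_*\sin\alpha,\ \ w\sin\alpha\cos\alpha\big).$$

Let $\tilde m$ have the first entry of $v$ as its in-plane part, and the norm of the remaining entries as its $e_n$ component.

Since $\rho\ge0$, we have $\tilde m=m$ where $\alpha=0$. Also $|\tilde m-m|\le1$. Hence $\tilde m=Qm$ for an admissible $Q$, namely the shortest rotation taking $m$ to $\tilde m$. Differentiation gives

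$$|\nabla\tilde m|^2\le|\nabla v|^2\le\cos^2\alpha\,|\nabla m|^2+C\sin\alpha\,|\nabla\alpha||\nabla m|+C|\nabla\alpha|^2 .$$

The second term of (14) is multiplied by $\cos^4\alpha$. Minimality and Young's inequality therefore imply

$$\int\sin^2\alpha\,\big[|\nabla m|^2+w\cdot\mathbf K_\infty w\big]\le C\int|\nabla\alpha|^2 .$$

In two dimensions a logarithmic cutoff makes the right side arbitrarily small while $\alpha=1/4$ on any given disk. Thus $m$ is constant, and $m=m_+$ if $\mathbf K_\infty$ is positive definite. This contradicts the choice of the sequence. ∎

The induction on scales starts from a lattice version of the last step.

**Lemma 5.** *For given $\ell_0$ and $\omega_0>0$ there are an integer $N'\ge\ell_0$ and finitely many rotation fields supported in $B(x,N')$ with the following property. Suppose that $|h+b|\le1/N'$ and $\sigma\cdot e_n\ge0$ in this box, that $TZ\le1/N'$, and that (T5) holds for these rotation fields. Then $\operatorname{osc}_{B(x,\ell_0)}\sigma\le\omega_0$.*

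*Proof.* Otherwise, take increasingly fine finite nets of rotation fields and pass to a limit. We obtain a nonconstant configuration $m=(u,\rho)$ on $\mathbb Z^2$, with $\rho\ge0$, that minimizes the exchange energy under all finite changes.

For finitely supported $0\le\alpha\le1/4$ put

$$\tilde m=\big(u\cos\alpha,\ (\rho^2\cos^2\alpha+\sin^2\alpha)^{1/2}\big).$$

Then $\tilde m_x\cdot\tilde m_y\ge\cos\alpha_x\cos\alpha_y\,m_x\cdot m_y+\sin\alpha_x\sin\alpha_y$. Minimality gives

$$\sum(1-\cos\alpha_x\cos\alpha_y)\,|\nabla m|^2\le\sum|\nabla\alpha|^2 .$$

A logarithmic cutoff forces $m$ to be constant, a contradiction. ∎

## 6. Long-range order

Set $\omega=\min\{\eta^2,\vartheta/2,\rho_*/2\}$. Take $N$ from Lemma 4 and put $\ell_0=2^N$. Choose $\omega_0\le\omega$ so small that oscillation at most $5\omega_0$ on all boxes of radius $\ell_0$ implies $\ell_0$-regularity. This choice is independent of $\varepsilon$ and $T$, because $d$ and $\delta$ are at least $\eta\ell_0^{-3/4}$ at that scale.

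Take $N'$ from Lemma 5. For small $c_0$ and $\varepsilon_0$, the smallness assumptions of both lemmas hold. In particular, (F1) with $s=1$ bounds $|h|$ by $C/\xi$.

### 6.1. Sign clusters

Let $\hat\sigma$ be the *folded* configuration, in which $\sigma^n=\sigma\cdot e_n$ is replaced by $|\sigma^n|$. Given $h$ and $\hat\sigma$, the signs of $\sigma^n$ form a ferromagnetic Ising model in zero field. Its couplings are $\beta|\sigma_x^n\sigma_y^n|$.

Introduce its Edwards–Sokal bonds [9, 10]. We use two standard properties:

- Given $h$, $\hat\sigma$ and the bonds, the open clusters carry independent fair signs.
- Given $h$, $\hat\sigma$ and all other bonds, a bond is closed with probability at most $2\exp(-2\beta|\sigma_x^n\sigma_y^n|)$.

Consider the blocks $B(z,\ell_*)$ with $z\in\ell_*\mathbb Z^2$ and $B(z,5N\xi)\subset\Lambda$. A block is **good** if $|\hat\sigma-m_+|\le\omega$ throughout it and all its bonds are open. Otherwise it is bad. Neighboring blocks overlap, so a connected set of good blocks has a common sign.

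We say that the **bond condition** holds at $z$ if every bond in $\Lambda_z$ with $|\sigma_x^n|,|\sigma_y^n|\ge\omega_0$ is open. Under this condition, for every box in $\Lambda_z$ and every $t\ge\omega_0$,

$$\operatorname{osc}\hat\sigma\le t\quad\Longrightarrow\quad\operatorname{osc}\sigma\le5t .\tag{21}$$

Indeed, either the box has a single sign, or $|\sigma^n|\le t+\omega_0$ throughout it.

### 6.2. A bad block forces a test to fail

Suppose that the block at $z$ is bad, although the field is typical at $z$ and the bond condition holds. Put

$$\Lambda_{z,\ell}=B(z,N(\xi-2\ell)).$$

Using only $\hat\sigma$, select a set $\mathcal S_z$ of at most $C_N$ sites as follows.

1. If $\operatorname{osc}_{B(x,\ell_0)}\hat\sigma>\omega_0$ for some $x\in\Lambda_{z,\ell_0}$, take $\mathcal S_z=B(x,N')$.
2. Otherwise, look for the smallest $\ell$ with $\ell_0\le\ell<\ell_*$ such that $\operatorname{osc}_{B(x,100\ell)}\hat\sigma>\omega$ for some $x\in\Lambda_{z,2\ell}$. If it exists, take $\mathcal S_z=\mathcal S(x,\ell)$.
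3. If there is no such scale, put $\ell=\ell_*$ and $x=z$, and take $\mathcal S_z=\mathcal S(z,\ell_*)$.

We claim that *every assignment of cluster signs that is positive on $\mathcal S_z$ fails some test near $z$.*

In case 1 this follows from Lemma 5, since folding does not increase oscillation.

In cases 2 and 3, suppose that all tests are passed. By (21), $\sigma$ is $\ell_0$-regular in $\Lambda_{z,\ell_0}$. At each scale $\ell'<\ell$, the minimality of $\ell$ and (21) supply the oscillation bound needed in Lemma 3. That lemma carries $\ell'$-regularity in $\Lambda_{z,\ell'}$ to $2\ell'$-regularity in $\Lambda_{z,2\ell'}$. Hence $\sigma$ is $\ell$-regular in $B(x,N\ell)$, and Lemma 4 applies.

In case 2, its conclusion contradicts the choice of $x$. In case 3 it gives $|\sigma-m_+|\le\omega$ on the block. Then $\sigma^n\ge\rho_*/2\ge\omega_0$ there, so the bond condition makes the block good. This is again a contradiction, and the claim is proved.

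### 6.3. Peierls estimate

Take $M$ blocks whose centers are at least $10N\xi$ apart. Let $p_M$ be the joint probability that all of them are bad while their fields are typical and their bond conditions hold.

Given $h$, $\hat\sigma$ and the bonds, all clusters meeting the sets $\mathcal S_z$ are positive with probability at least $2^{-C_NM}$. On that event a test fails near each of the $M$ centers. Lemma 2 and a sum over the possible tests give

$$p_M\le\big[2^{C_N}\varepsilon^{-C_N}\exp(-Z/8)\big]^M .$$

The temperature enters through $Z\ge\eta^4\lambda/\sqrt{c_0}$. Since $C_N$ does not depend on $c_0$, we can choose $c_0$ so that $p_M\le\varepsilon^M$.

Two other causes of bad blocks remain. Atypical fields at separated centers are independent events, each with probability tending to zero. The bond conditions at $M$ separated centers all fail with probability at most $[C_N\xi^2\exp(-2\beta\omega_0^2)]^M$, and this bracket also tends to zero.

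Any $M$ blocks contain at least $M/C_N$ separated ones, and at least a third of these are bad for the same reason. Therefore

$$\text{Prob}\{M\text{ given blocks are bad}\}\le p(\varepsilon)^M,\qquad p(\varepsilon)\to0\ \text{ as }\varepsilon\to0,\tag{22}$$

uniformly in $\Lambda$ and in $T\le c_0/\lambda^2$.

Suppose that two blocks are not joined by a path of good blocks. Then either one of them is bad, or a set of bad blocks, connected through sides or corners, separates them. If that set has $M$ elements, it passes within $CM$ steps of one of the two blocks. By (22), the probability of such a separation is at most

$$\sum_{M\ge1}CM^2\,[Cp(\varepsilon)]^M,$$

which is below $\vartheta/4$ for small $\varepsilon$.

Hence, for any two sites away from a boundary layer of fixed width, with probability at least $1-\vartheta/4$ both spins lie within $\omega\le\vartheta/2$ of the same vector $m_\pm$. Use one site to select the sign and average over the other. The boundary layer has vanishing relative area as $|\Lambda|\to\infty$, so we obtain (3). ∎

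## 7. Conclusions

Weak random fields filling a hyperplane produce Ising-type long-range order in every two-dimensional $O(n)$ model with $n\ge2$. The order persists at least up to $T=c_0/\ln^2(1/\varepsilon)$, which exceeds every positive power of $\varepsilon$ as $\varepsilon\to0$. The scale $\varepsilon^2$ of Refs. [4, 5] is therefore not the ordering temperature.

In this whole range the in-plane magnetization is $\mathbf K^{-1}b$ to leading order, so Eq. (2) is the anisotropy measured by the magnetization curve. For defects of concentration $x$ we have $\varepsilon^2\operatorname{tr}\Gamma=x\langle h_l^2\rangle$, where the brackets average over defects. With unit exchange integral and unit spins, the leading values of the anisotropy constant are

$$|K_{\rm eff}|=\frac{x\langle h_l^2\rangle}{4\pi}\ln\frac1{x\langle h_l^2\rangle}\qquad\text{(collinear fields, $X$-$Y$ model)},$$

$$|K_{\rm eff}|=\frac{x\langle h_l^2\rangle}{8\pi}\ln\frac1{x\langle h_l^2\rangle}\qquad\text{(coplanar isotropic fields, Heisenberg model)}.$$

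These are one half of the values in Eqs. (21) and (24) of Ref. [3]. That calculation includes the field energy of the distortion but omits its exchange energy, which cancels half of the gain.

We have not proved an upper bound on the ordering temperature, and our lower bound is one logarithm short of the value expected for $n\ge3$. The extra logarithm enters because Lemma 1 needs all spins in a box to be close to one direction, and not merely most of them. The limit treated here is that of weak fields at fixed defect concentration.
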